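# The orders of finite simple braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an arithmetic condition that the order of every finite simple left brace must satisfy. For each finite set of primes, the condition is also sufficient, with finitely many and explicitly bounded exceptions. The number of simple braces of such an order $n$ is $\exp(\Theta(\log^3 n))$, the same order of growth as for all braces. We also prove that every finite brace embeds in a finite simple brace.

## 1. Introduction

A (left) *brace* is a set $B$ with an abelian group law $+$ and a group law $\circ$ such that $x\circ(y+z)+x=x\circ y+x\circ z$. Rump [9] introduced braces to study involutive set-theoretic solutions of the Yang–Baxter equation. Describing the finite simple braces is a central problem of the subject [2, 5, 12], and the first question is which orders occur. For orders $p^aq^b$ this is Problem 5.2 of Bachiller, Cedó, Jespers and Okniński [2].

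For distinct primes $p,r$, let $d(p,r)$ be the multiplicative order of $r$ modulo $p$.

### Previous results

To my knowledge, the best general results are the following.

* A simple brace of prime power order has prime order (Rump [9]). The first simple braces of composite order are due to Bachiller [1]. Further families appear in [2, 3].
* A simple brace of order $p^aq^b$, with $a,b\ge1$, satisfies $a\ge d(q,p)$ and $b\ge d(p,q)$ (Smoktunowicz [11]). These conditions are not sufficient: for example, the order $2^3\cdot7$ does not occur [2].
* Given at least two primes, a product of their powers is the order of a simple brace if *all* the exponents are large enough (Cedó, Jespers and Okniński [5]).
* Every finite abelian group is a *subgroup* of the additive group of a finite simple brace (Cedó, Jespers and Okniński [6]).

### New results

Let $\delta(p,r)$ be the order of the subgroup $\langle -1,r\rangle$ of $(\mathbb Z/p)^\times$. Thus $\delta(2,r)=1$, and $\delta(p,r)=\operatorname{lcm}(2,d(p,r))$ for odd $p$. In all cases
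$$\delta(p,r)\le 2d(p,r)\qquad\text{and}\qquad \delta(p,r)\le p-1.$$

Let $n=\prod_{r\in\pi(n)}r^{a_r}$, where $\pi(n)$ is the set of prime divisors of $n$. For distinct $p,r\in\pi(n)$, draw an arrow
$$p\to r\quad\text{if}\quad a_r>\delta(p,r).$$
Call $X\subseteq\pi(n)$ *closed* if no arrow leaves $X$.

**Definition.** The integer $n$ is *admissible* if, for every nonempty closed set $X$ and every $r\in\pi(n)\setminus X$, there is $p\in X$ with $r^{a_r}\equiv1\pmod p$.

Write $\operatorname{sb}(n)$ for the number of isomorphism classes of simple braces of order $n$.

**Theorem A.** *Let $\pi$ be a finite set of at least two primes, with product $\rho$ and largest element $\ell$. Let $n$ be an integer with $\pi(n)=\pi$.*

1. *If there is a simple brace of order $n$, then $n$ is admissible.*
2. *If $n$ is admissible and at least one exponent $a_p$ is at least $\rho^{4\ell}$, then there is a simple brace of order $n$.*
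3. *There are constants $c,C>0$, depending only on $\pi$, such that all but finitely many admissible $n$ satisfy*
$$\exp(c\log^3n)\le\operatorname{sb}(n)\le\exp(C\log^3n).$$
*The upper bound also holds for the number of all braces of order $n$.*

*In particular, with finitely many exceptions for each $\pi$, an integer is the order of a simple brace if and only if it is admissible.*

For two primes, the theorem reads as follows.

**Corollary.** *Fix distinct primes $p,q$. If there is a simple brace of order $p^aq^b$ with $a,b\ge1$, then*
$$\bigl(a=d(q,p)\ \text{ or }\ a\ge\delta(q,p)\bigr)\quad\text{and}\quad\bigl(b=d(p,q)\ \text{ or }\ b\ge\delta(p,q)\bigr).$$
*The converse holds for all but finitely many pairs $(a,b)$.*

For example, when $b$ is large there is a simple brace of order $2^a7^b$ exactly when $a=3$ or $a\ge6$. The orders $2^47^b$ and $2^57^b$ never occur, although they satisfy the conditions of [11]. Theorem A also shows that, for every odd $m>1$, there are simple braces of order $2^am$ for all large $a$.

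The second theorem passes from abelian groups, as in [6], to arbitrary braces. It also prescribes the whole additive group.

**Theorem B.** *Every finite brace $A$ is a subbrace of a finite simple brace. More precisely, let $e$ be a multiple of the exponent of $(A,+)$ with at least two prime divisors. There is an integer $k$ such that, for every finite abelian group $E$ with $eE=0$, some simple brace containing $A$ has additive group isomorphic to*
$$(A,+)\times(\mathbb Z/e)^k\times E.$$

Taking $A=0$, we see that every finite abelian group of exponent $e$ that contains $(\mathbb Z/e)^k$ is the additive group of a simple brace. Unlike [5, 6], we do not require the multiplicative Sylow subgroups to be abelian.

We do not list the finitely many exceptions in Theorem A. The last theorem restricts them, and shows that they can be very large.

**Theorem C.**

1. *Suppose that $n$ has at least two prime divisors, and that they can be arranged in a cycle so that $a_r>4\delta(q,r)$ whenever $q$ immediately precedes $r$. Then there is a simple brace of order $n$.*
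2. *Let $p>q\ge7$ be primes with $p$ a primitive root modulo $q$, and let $\frac32(q-1)<a<2(q-1)$. If there is a simple brace of order $p^aq^b$, then $b\ge p^{(q-1)/2}$.*

The corresponding bounds in [5] are quadratic in the numbers $\delta$, whereas those in part 1 are linear. The orders in part 2 are admissible as soon as $b\ge p$. By Dirichlet's theorem, suitable $p$ exist for every $q\ge7$. Hence the bound $\rho^{4\ell}$ in Theorem A cannot be replaced by a polynomial in $\rho$.

### Conventions

All braces, groups and modules are finite, apart from one extension of scalars in Section 6. We use the following standard facts; see [2, 9].

The two group laws of a brace $B$ have the same identity. The group $G=(B,\circ)$ is solvable [7], and it acts on $(B,+)$ by $\lambda_g(x)=g\circ x-g$. The identity map $G\to(B,+)$ is a 1-cocycle for this action.

The $G$-submodules of $B$ are its *left ideals*, and they are subgroups of $G$. An *ideal* is a left ideal that is normal in $G$. A nonzero brace is *simple* if its only ideals are $0$ and $B$. If $I$ is an ideal, then
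$$\lambda_g(x)-x\in I\qquad(g\in I,\ x\in B).\tag{1}$$

For a group $N$ acting on a module $Y$, we write $[Y,N]$ for the subgroup generated by all $gy-y$. Both $[B,G]$ and $\ker\lambda$ are ideals. A brace is *trivial* if its two laws coincide, and a trivial simple brace has prime order.

For a set $X$ of primes, $B_X$ denotes the Hall $X$-subgroup of $(B,+)$. It is a left ideal, and hence also a Hall subgroup of $G$.

## 2. The necessary condition

The first lemma is a classical fact about the cohomology of solvable groups, going back to Gaschütz.

**Lemma 2.1.** *Let $G$ be solvable, let $U$ be an irreducible $\mathbb F_rG$-module, and put $C=C_G(U)$. Let $c:G\to U$ be a 1-cocycle that is not a coboundary. Then $c|_C$ is a surjective $G$-equivariant homomorphism. In particular, $U$ is isomorphic to a chief factor of $G$.*

*Proof.* The identity $c(gh)=c(g)+gc(h)$ shows that $c|_C$ is a homomorphism, and that $c(gxg^{-1})=gc(x)$ for $x\in C$. It remains to show that $c|_C\neq0$.

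Otherwise $c$ factors through $\bar G=G/C$, which is nontrivial because $c\ne0$. As $U$ is faithful and irreducible for $\bar G$, a minimal normal subgroup $K$ of $\bar G$ is an $r'$-group with $U^K=0$. Inflation–restriction gives $H^1(\bar G,U)=0$. So $c$ is a coboundary, a contradiction. ∎

The next proposition links the two group structures of a brace.

**Proposition 2.2.** *Let $B$ be a brace, let $G=(B,\circ)$, and let $r$ be a prime. The composition factors of the $G$-module $B_r$ are, with multiplicities, the $r$-chief factors of $G$.*

*Proof.* We use induction on $|B|$, and may assume $B_r\ne0$. Composition factors are determined by Brauer characters. By Hall's theorem, every $r'$-element of $G$ is conjugate into $H=B_{r'}$. So it suffices to show that the two lists have the same total Brauer character on $H$.

Choose a maximal submodule $L$ of $B_r$. Put $B_1=L+B_{r'}$, $G_1=(B_1,\circ)$ and $U=B/B_1\cong B_r/L$. The natural map $c:G\to U$ is a surjective cocycle with $c^{-1}(0)=G_1$. It is not a coboundary, because the map $g\mapsto gv-v$ misses $-v$ when $v\neq0$.

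Let $C=C_G(U)$ and $D=C\cap G_1$. By Lemma 2.1, $D$ is normal in $G$ and $C/D\cong U$. Since $|G:G_1|=|U|$, we have $G=CG_1$.

Take a chief series of $G$ through $D$ and $C$, and intersect it with $G_1$. The factor $C/D$ disappears, and the other factors are unchanged as $G_1$-modules. By induction applied to $B_1$, the remaining $r$-factors have the same total Brauer character on $H$ as the composition factors of $L$. Adding $U$ completes the proof. ∎

We also need two classical theorems.

* **Fong–Swan** [10, Theorem 38]. Every irreducible Brauer character of a solvable group in characteristic $r$ is the restriction of an ordinary character to the $r'$-elements.
* **Itô** [8]. A solvable group with a faithful complex representation of degree less than $p-1$ has a normal Sylow $p$-subgroup.

**Lemma 2.3.** *Let $G$ be solvable, and let $U$ be an irreducible $\mathbb F_rG$-module of dimension $f$. Let $p\ne r$ be a prime dividing $|G/C_G(U)|$. If $f\le p-1$, then $d(p,r)$ divides $f$.*

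*Proof.* This is clear if $f=p-1$. So let $f<p-1$, and assume without loss of generality that $U$ is faithful.

By Fong–Swan, the Brauer character of $U$ lifts to an ordinary character of degree $f$. Every $r'$-element in its kernel acts trivially on $U$. The kernel is therefore a normal $r$-subgroup, and it is trivial because $U$ is faithful and irreducible.

By Itô's theorem, $G$ has a nontrivial normal Sylow $p$-subgroup. This subgroup fixes no nonzero vector of $U$. Counting its orbits gives $r^f\equiv1\pmod p$. ∎

### Proof of Theorem A(1)

Let $B$ be a simple brace of order $n$, let $G=(B,\circ)$, and let $X\subseteq\pi(n)$ be nonempty and closed. Thus
$$a_r\le\delta(p,r)\qquad(p\in X,\ r\in\pi(n)\setminus X).\tag{2}$$
Let $N$ be the normal subgroup of $G$ generated by all $p$-elements with $p\in X$. For $r\in\pi(n)\setminus X$, put $Y_r=[B_r,N]$. This is a $G$-submodule.

**Step 1: $Y_r$ has no trivial composition factor as an $N$-module.**

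An $r'$-element of $N$ acts trivially on $B_r/Y_r$ and on $Y_r/[Y_r,N]$, and hence on $B_r/[Y_r,N]$. Such elements generate $N$, so $Y_r=[Y_r,N]$.

Suppose that $Y_r$ has a trivial factor. Choose an $N$-composition series in which a trivial factor occurs as near the top as possible. It is not the top factor, so we obtain a section $E$ of $Y_r$ with an exact sequence
$$0\to\mathbb F_r\to E\to U\to0,$$
where $U$ is irreducible and nontrivial. The sequence does not split, since otherwise the trivial factor could be moved up.

Multiplication by $r$ on $E$ induces an $N$-homomorphism $U\to\mathbb F_r$, which must be zero. So $E$ is an $\mathbb F_rN$-module. Dualizing the sequence shows that $H^1(N,U^*)\ne0$.

By Lemma 2.1, $U^*$ is a chief factor of $N$. It is therefore an $N$-composition factor of an $r$-chief factor of $G$. By Proposition 2.2, it is an $N$-composition factor of $B_r$.

Put $Z=U$ if $U\cong U^*$, and $Z=U\oplus U^*$ otherwise. Since $B_r$ also has a trivial factor, $a_r>\dim Z$. For some $p\in X$, an element of $N$ acts with order $p$ on $U$, and hence on $Z$. Its eigenvalues on $Z$ include a primitive $p$-th root of unity. They are closed under taking $r$-th powers and, because $Z$ is self-dual, under inversion. Thus $\dim Z\ge\delta(p,r)$, contradicting (2).

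**Step 2: $N=G$, and $Y_r=B_r$ for all $r\in\pi(n)\setminus X$.**

Consider the left ideal
$$I=B_X+\sum_{r\notin X}Y_r.$$
The group $N$ acts trivially on $B/I$, so the natural cocycle $N\to B/I$ is a homomorphism. It is zero, since no prime of $X$ divides $|B/I|$. Hence $N\subseteq I$.

We now compare orders. For $p\in X$, the group $N$ contains a Sylow $p$-subgroup of $G$. Let $r\notin X$. By Step 1, $N$ acts nontrivially on every $G$-composition factor of $Y_r$. On the other hand, $N$ centralizes every chief factor of $G/N$. By Proposition 2.2, all composition factors of $Y_r$ therefore occur, with their multiplicities, among the chief factors of $G$ below $N$. Thus $|Y_r|$ divides $|N|$.

It follows that $N=I$. This is a nonzero ideal, so it equals $B$.

**Step 3: the congruence.**

Fix $r\in\pi(n)\setminus X$. Let $U_1,\dots,U_j$ be the composition factors of the $G$-module $B_r$. By Steps 1 and 2, they are all nontrivial and $G$ is generated by $p$-elements with $p\in X$. So for each $i$, some $p_i\in X$ divides $|G/C_G(U_i)|$.

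By (2), $\dim U_i\le p_i-1$. Lemma 2.3 shows that $d_i=d(p_i,r)$ divides $\dim U_i$. Number the factors so that $d_1$ is the least of the $d_i$. Then
$$\sum_i\dim U_i=a_r\le\delta(p_1,r)\le2d_1.$$
So either $j=1$, or $j=2$ and both dimensions equal $d_1$. In both cases $d_1$ divides $a_r$, that is, $r^{a_r}\equiv1\pmod{p_1}$. ∎

## 3. Constructing simple braces

We use a special case of the asymmetric product of Catino, Colazzo and Stefanelli [4]. Its use for simple braces comes from [3, 5, 6]. Lemma 3.1 adapts the simplicity arguments of those papers, and the change of coordinates in [6], to an arbitrary base brace $S$.

Let $S$ be a nonzero brace and $G=(S,\circ)$. A *quadratic module over $S$* is a $G$-module $T$ with a map $\kappa:T\to S$ such that $\kappa(gx)=\lambda_g\kappa(x)$ and the pairing
$$\langle x,y\rangle=\kappa(x+y)-\kappa(x)-\kappa(y)$$
is biadditive. Call $T$ *good* if $T=[T,G]$ and $\langle x,T\rangle\ne0$ for all $x\ne0$. Direct sums are formed by adding the maps $\kappa$. A direct sum of good modules is good.

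Call an ideal $J$ of $S$ *$T$-stable* if
$$\langle(g-1)T,T\rangle\subseteq J\qquad\text{for all }g\in J.$$
An ideal that is stable for a direct sum is stable for each summand.

**Lemma 3.1.** *The operations*
$$(x,g)+(y,h)=(x+y,\ g+h+\langle x,y\rangle),\qquad (x,g)\circ(y,h)=(x+gy,\ g\circ h)$$
*make $B=T\times S$ a brace. It contains $S$, and its additive group is isomorphic to $T\times(S,+)$. If $T$ is good and $S$ is the only nonzero $T$-stable ideal of $S$, then $B$ is simple.*

*Proof.* The bijection $(x,g)\mapsto(x,g-\kappa(x))$ carries $+$ to the direct product law. The law $\circ$ is that of $T\rtimes G$. Moreover,
$$\lambda_{(x,g)}(y,h)=(gy,\ \lambda_g(h)-\langle x,gy\rangle).$$
This is additive in $(y,h)$, because the pairing is biadditive and equivariant. So $B$ is a brace, with subbrace $0\times S$.

Let $I$ be a nonzero ideal of $B$. Then $J=\{g:(0,g)\in I\}$ is an ideal of $S$. For $(x,g)\in I$ and $y\in T$,
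$$(x,g)-\lambda_{(y,0)}(x,g)=(0,\langle x,y\rangle)\in I.\tag{3}$$
As $T$ is good and $I\ne0$, it follows that $J\ne0$.

For $g\in J$ and $x\in T$, the ideal $I$ contains the commutator
$$(0,g)\circ(x,0)\circ(0,g)^{-1}\circ(x,0)^{-1}=((g-1)x,0).$$
By (3), $J$ is $T$-stable, so $J=S$. These commutators then generate $[T,G]\times0=T\times0$ multiplicatively. Hence $I=B$. ∎

We need two supplies of modules. Orthogonal spaces like those in the next lemma are also used in [5, §4].

**Lemma 3.2.** *Let $q\ne r$ be primes and $\delta=\delta(q,r)$. There is an $\mathbb F_r$-space $U$ of dimension $\delta$ with:*

* *a quadratic form $\eta$ whose polar form $\beta$ is nondegenerate;*
* *an isometry $\theta$ of $\eta$ of order $q$, such that $\theta-1$ is invertible and $1,\theta,\dots,\theta^{\delta-1}$ are linearly independent.*

*Proof.* If $q=2$, take $U=\mathbb F_r$, $\eta(v)=v^2$ and $\theta=-1$. Otherwise put $d=d(q,r)$ and $F=\mathbb F_{r^d}$, and choose $\zeta\in F^\times$ of order $q$.

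If $d$ is even, put $\bar v=v^{r^{d/2}}$, so that $\bar\zeta=\zeta^{-1}$. Take $U=F$, $\theta(v)=\zeta v$ and $\eta(v)=\operatorname{Tr}_{\mathbb F_{r^{d/2}}/\mathbb F_r}(v\bar v)$. The polar form is $\operatorname{Tr}_{F/\mathbb F_r}(v\bar v')$, which is nondegenerate.

If $d$ is odd, take $U=F^2$, $\theta(v,v')=(\zeta v,\zeta^{-1}v')$ and $\eta(v,v')=\operatorname{Tr}_{F/\mathbb F_r}(vv')$. Here $\zeta$ and $\zeta^{-1}$ are not conjugate over $\mathbb F_r$.

In each case the minimal polynomial of $\theta$ has degree $\delta$. ∎

For a module $M$, we write $M^*$ for its dual with the contragredient action.

**Lemma 3.3.** *Let $K\ne1$ be a normal $r'$-subgroup of a group $G$, and let $\Lambda=\mathbb Z/r^i$ with $i\ge1$. Put*
$$\varepsilon=1-|K|^{-1}\sum_{x\in K}x,\qquad M=\Lambda[G]\varepsilon.$$
*Then $M$ is $\Lambda$-free of rank $|G:K|(|K|-1)$, and $M=[M,K]$ and $M^*=[M^*,K]$. For every $g\ne1$, the element $(g-1)\varepsilon$ has additive order $r^i$. In particular, $M$ is faithful.*

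*Proof.* The element $\varepsilon$ is a central idempotent. The complementary summand $\Lambda[G](1-\varepsilon)$ is the module of $K$-fixed points, and it has rank $|G:K|$. This gives the first assertions.

If $g\in K$, then $(g-1)\varepsilon=g-1$. If $g\notin K$, then $g\varepsilon$ and $\varepsilon$ have disjoint supports. In both cases $(g-1)\varepsilon$ has a coefficient that is a unit. ∎

## 4. Existence and enumeration

Let $n$ be admissible, and let $p$ be a prime with $a_p\ge\rho^{4\ell}$. We first build a brace $S_0$ of bounded order that is generated as an ideal by a subgroup of order $p$. We then make it simple by adding a large module in characteristic $p$.

### 4.1. The brace $S_0$

Let $X$ be the set of primes reachable from $p$ along arrows, including $p$ itself. It is closed. We give each $r\in\pi\setminus\{p\}$ a *parent* $q(r)\in X$ as follows.

* On $X$, choose a directed spanning tree rooted at $p$, and let $q(r)\to r$ be the edge entering $r$.
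* For $r\notin X$, use admissibility to choose $q(r)\in X$ with $r^{a_r}\equiv1\pmod{q(r)}$.

For every $r\in\pi$ we define a brace $R_r$ of $r$-power order. For $r\ne p$ it has an automorphism $\theta_r$ of order $q(r)$. For $r\in X$ it has an epimorphism $\chi_r:(R_r,\circ)\to\mathbb F_r$.

**The root.** Let $R_p=\mathbb F_p$ be the trivial brace, and let $\chi_p$ be the identity.

**Primes $r\notin X$.** Let $R_r=U_r$ be the trivial brace on the additive group of $\mathbb F_{r^{a_r}}$. Let $\theta_r$ be multiplication by an element of order $q(r)$.

**Primes $r\in X\setminus\{p\}$.** Take $(U_r,\eta,\beta,\theta)$ from Lemma 3.2 for the pair $(q(r),r)$, and put $\delta_r=\dim U_r$. Since $a_r>\delta_r$, we can write
$$a_r=s_r\delta_r+k_r,\qquad s_r\ge1,\quad 1\le k_r\le\delta_r.$$
Let $W_r=\mathbb F_r^{k_r}$, with coordinates numbered from $0$. Make $R_r=U_r\oplus W_r$ a ring by
$$(v,w)(v',w')=\bigl(0,\ (\beta(\theta^jv,v'))_{0\le j<k_r}\bigr).$$
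All triple products vanish, so $x\circ y=x+y+xy$ makes $R_r$ a brace. The $k_r$ bilinear forms are linearly independent, so the products span $W_r$. Put
$$\theta_r(v,w)=(\theta v,w),\qquad \chi_r(v,w)=w_0-\eta(v).$$
Then $\theta_r$ is a brace automorphism. The map $\chi_r$ is an epimorphism from $(R_r,\circ)$, because $\beta$ is the polar form of $\eta$. Also $\chi_r\theta_r=\chi_r$.

On the additive group $S_0=\bigoplus_{r\in\pi}R_r$ define
$$(x\circ y)_p=x_p+y_p,\qquad (x\circ y)_r=x_r\circ\theta_r^{\,\chi_{q(r)}(x_{q(r)})}(y_r)\quad(r\ne p).$$
This is an iterated semidirect product of braces, in which parents are adjoined before their children. Indeed, since $\chi_r\theta_r=\chi_r$, each map $x\mapsto\chi_r(x_r)$ remains a multiplicative homomorphism at every stage. We denote it again by $\chi_r$.

The $\lambda$-action of $S_0$ fixes $R_p$ and every $W_r$ pointwise. For $r\notin X$ we have $a_r\le\delta(p,r)\le\ell-1$. For $r\in X\setminus\{p\}$ we have $\delta_r+k_r\le2(\ell-1)$. Hence
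$$|S_0|\le\rho^{2\ell-2}.\tag{4}$$

**Lemma 4.1.** *An ideal $J$ of $S_0$ that contains $R_p$ equals $S_0$.*

*Proof.* Suppose that $R_{q(r)}\subseteq J$, and choose $g\in R_{q(r)}$ with $\chi_{q(r)}(g)=1$. Then $\lambda_g$ acts on $R_r$ as $\theta_r$. By (1), $J$ contains $(\theta_r-1)R_r=U_r$. If $r\in X$, then (1) also shows that $J$ contains the ring products of elements of $U_r$, and these span $W_r$. So $R_r\subseteq J$ in either case. The lemma follows by induction on the distance from the root. ∎

### 4.2. Proof of Theorem A(2)

The kernel $K$ of $\chi_p$ is a nontrivial normal $p'$-subgroup of $(S_0,\circ)$. Lemma 3.3 gives a faithful module $M_0$ for $(S_0,\circ)$ over $\mathbb F_p$, of dimension $\mu<|S_0|$, with $M_0=[M_0,K]$ and $M_0^*=[M_0^*,K]$.

Choose integers $u,t$ such that
$$a_p=(2\mu+1)u+2\mu t,\qquad 1\le u\le t.\tag{5}$$
To see that they exist, take $1\le u\le2\mu$ with $u\equiv a_p\pmod{2\mu}$. Then $t$ is an integer. We have $t\ge u$, because (4) gives
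$$(4\mu+1)u\le 8|S_0|^2\le\rho^{4\ell}\le a_p.$$

Let $S=S_0\times\mathbb F_p^{u-1}$, where the second factor is a trivial brace. Its Sylow subgroup $S_p=\mathbb F_p^u$ is fixed pointwise by $\lambda$, and $R_p$ is its zeroth coordinate line. We define three kinds of quadratic modules over $S$.

**(a)** Let $M=M_0^u$, where $(g,w)\in S$ acts by
$$(g,w)(m_0,\dots,m_{u-1})=\Bigl(gm_0+\sum_{i\ge1}w_i\,gm_i,\ gm_1,\dots,gm_{u-1}\Bigr).$$
This action is faithful. Put $T'=M\oplus M^*$, with $\kappa(m,\varphi)=\varphi(m)\in R_p$.

**(b)** Choose linearly independent $t\times t$ matrices $C^{(0)},\dots,C^{(u-1)}$ over $\mathbb F_p$, with $C^{(0)}$ the identity. Put $T''=M_0^t\oplus(M_0^*)^t$, with $\mathbb F_p^{u-1}$ acting trivially, and
$$\kappa(m,\varphi)=\Bigl(\sum_{i,j}C^{(k)}_{ij}\varphi_i(m_j)\Bigr)_{0\le k<u}\in S_p.$$
The zeroth coordinate of the pairing is nondegenerate. By linear independence of the matrices, the values of the pairing span $S_p$.

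**(c)** For $r\in X\setminus\{p\}$, put $T_r=U_r^{s_r-1}$. Let $(g,w)\in S$ act on each summand as $\theta_r^{\chi_{q(r)}(g)}$. Let $\kappa$ be the sum of the forms $\eta$, with values in the zeroth coordinate line of $W_r$.

All these modules are good, so their direct sum $T$ is good. Let $J$ be a nonzero $T$-stable ideal of $S$, and take a nonidentity element $g\in J$.

Since $M$ is faithful, $\langle(g-1)T',T'\rangle=R_p$. So $R_p\subseteq J$. Lemma 4.1, applied to $J\cap S_0$, gives $S_0\subseteq J$. In particular $K\subseteq J$. As $T''=[T'',K]$, stability gives $\langle T'',T''\rangle\subseteq J$, and hence $S_p\subseteq J$. Thus $J=S$.

By Lemma 3.1, $T\times S$ is a simple brace. The exponents of the primes in its order are as follows.

* For $p$, the exponent is $u+2\mu u+2\mu t=a_p$.
* For $r\in X\setminus\{p\}$, it is $\delta_r+k_r+(s_r-1)\delta_r=a_r$.
* For $r\notin X$, it is $a_r$.

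So its order is $n$. ∎

### 4.3. Proof of Theorem A(3)

Let $n$ be admissible and large, and choose $p$ with $a_p$ maximal. Then $a_p\ge\log n/\log\rho$. By (4), $\mu$ is bounded in terms of $\pi$. For large $n$ we may therefore choose $u\equiv a_p\pmod{2\mu}$ with
$$\frac{a_p}{8\mu+2}\le u\le\frac{a_p}{4\mu+1}.$$
Then (5) holds with $t\ge u\ge c_1\log n$, where $c_1>0$ depends only on $\pi$. The construction in §4.2 works for any $u,t$ satisfying (5).

Choose the matrices $C^{(1)},\dots,C^{(u-1)}$ one after another. Each must avoid a proper subspace, so there are at least $p^{(t^2-1)(u-1)}$ choices in total. Different choices give different pairings. They therefore give different simple brace additions on the same group $\Gamma=T\rtimes(S,\circ)$.

An isomorphism between two of these braces is an automorphism of $\Gamma$. A group of order $n$ has a generating set of size at most $L=\log_2n$, so it has at most $n^L$ automorphisms. Therefore, for large $n$,
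$$\operatorname{sb}(n)\ge p^{(t^2-1)(u-1)}\,n^{-L}\ge\exp(c\log^3n).$$

For the upper bound, there are at most $n$ abelian groups $A$ of order $n$. A brace structure on $A$ is determined by the regular subgroup $\{x\mapsto g\circ x\}$ of $A\rtimes\operatorname{Aut}(A)$. This subgroup has order $n$, and the ambient group has order at most $n^{L+1}$. So there are at most $n^{1+L(L+1)}$ braces of order $n$. ∎

## 5. Proof of Theorem B

For each prime $r\mid e$, fix a different prime $q(r)\mid e$, and put $c_r=2(q(r)-1)$. Write $E=E_0\times E_1$, where each cyclic factor $\mathbb Z/r^i$ occurs fewer than $c_r$ times in $E_0$ and a multiple of $c_r$ times in $E_1$. For fixed $e$ there are only finitely many possibilities for $E_0$.

Let $S=A\times\mathbb Z/e\times E_0$, where the last two factors are trivial braces, and let $G=(S,\circ)$.

**A module forcing simplicity.** For each prime $r\mid e$, let $r^{i_r}$ be the $r$-part of $e$. Let $K_r$ be the subgroup of order $q(r)$ in the factor $\mathbb Z/e$. It is central in $G$ and lies in $\ker\lambda$.

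Apply Lemma 3.3 to $K_r$ with $\Lambda=\mathbb Z/r^{i_r}$, and let $M$ be the direct sum of the resulting modules over all $r\mid e$. Let $m\in M$ be the sum of their generators $\varepsilon$. Then $m$ has order $e$, and so does $(g-1)m$ for every $g\ne1$. We identify $M^*$ with $\operatorname{Hom}(M,\mathbb Z/e)$.

Let $\Sigma$ be the set of elements of additive order $e$ in $S$. It is $\lambda$-invariant. It generates $(S,+)$, since it contains $A\times\{1\}\times E_0$. Put
$$T_0=\bigoplus_{\sigma\in\Sigma}(M\oplus M^*),\qquad \kappa\bigl((m_\sigma,\varphi_\sigma)_\sigma\bigr)=\sum_{\sigma\in\Sigma}\varphi_\sigma(m_\sigma)\,\sigma.$$
Let $G$ act by $(gx)_{\lambda_g(\sigma)}=gx_\sigma$. Then $T_0$ is a quadratic module over $S$.

Its pairing is nondegenerate because each $\sigma$ has order $e$. The group $K_r$ fixes $\Sigma$ pointwise, so by Lemma 3.3 the subgroup $[T_0,K_r]$ contains the $r$-part of $T_0$. Thus $T_0$ is good.

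Let $g\ne1$ and $\sigma\in\Sigma$. Let $x\in T_0$ have entry $m$ in position $\sigma$ and zero elsewhere. The $\sigma$-entry of $(g-1)x$ is $(g-1)m$ if $\lambda_g(\sigma)=\sigma$, and $-m$ otherwise. In either case it has order $e$, so some $\varphi\in M^*$ maps it to $1$. Pairing $(g-1)x$ with $\varphi$, placed in position $\sigma$, gives $\sigma$.

Hence every nonzero $T_0$-stable ideal contains $\Sigma$, and so equals $S$. By Lemma 3.1, for every good quadratic module $T_1$ the brace $(T_0\oplus T_1)\times S$ is simple and contains $A$. This proves the embedding statement.

**Adjusting the additive group.** Let $r^i\mid e$ with $i\ge1$. Apply Lemma 3.3 over $\mathbb Z/r^i$ with both groups equal to $\mathbb Z/q(r)$. Regard the resulting module $D$ as a $G$-module through $G\to\mathbb Z/e\to\mathbb Z/q(r)$. Then $D\oplus D^*$, with $\kappa(v,\varphi)=\varphi(v)\in\mathbb Z/e\subseteq S$, is a good quadratic module. Its underlying group is $(\mathbb Z/r^i)^{c_r}$.

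The $r$-part of $T_0$ is free over $\mathbb Z/r^{i_r}$, of rank divisible by $c_r$. Choose $k$ so that $k-1$ is divisible by every $c_r$ and is at least each of these ranks, for all the finitely many $E_0$. Then $k$ depends only on $A$ and $e$.

A suitable direct sum $T_1$ of the modules $D\oplus D^*$ now satisfies $T_0\oplus T_1\cong(\mathbb Z/e)^{k-1}\times E_1$ as a group. The resulting simple brace has additive group $(A,+)\times(\mathbb Z/e)^k\times E$. ∎

## 6. The exceptional orders

### Proof of Theorem C(1)

For each $r\in\pi(n)$, with predecessor $q$, take $(U,\eta,\theta)$ from Lemma 3.2. Write $a_r=s_r\delta(q,r)+k_r$ with $s_r\ge4$ and $1\le k_r\le\delta(q,r)$. Let $S$ be the trivial brace $\bigoplus_rS_r$, where $S_r=\mathbb F_r^{k_r}$ has coordinates numbered from $0$.

Fix $r$ and put $M=U\oplus U$. We let $S$ act on $U$ and $M$ as follows.

* An element $w\in S_q$ acts on $U$, and diagonally on $M$, as $\theta^{w_0}$.
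* An element $w\in S_r$ acts trivially on $U$, and on $M$ by $(v,v')\mapsto(v+\sum_jw_j\theta^jv',\,v')$.
* The other Sylow subgroups act trivially.

These actions commute with each other and with $\theta$. Moreover, $S_r$ acts faithfully on $M$. Put $T_r=M\oplus M^*\oplus U^{s_r-4}$, with
$$\kappa(m,\varphi,(v_i)_i)=\bigl(\varphi(\theta^jm)\bigr)_{0\le j<k_r}+\Bigl(\sum_i\eta(v_i),0,\dots,0\Bigr)\in S_r.$$
This is a good quadratic module, and the values of its pairing span $S_r$. Let $T=\bigoplus_rT_r$, so that $|T||S|=n$.

A nonzero $T$-stable ideal $J$ contains a nonzero element $w\in S_r$ for some $r$. Choose $m$ and $\varphi$ with $\varphi((w-1)m)=1$. By stability, $J\cap S_r$ contains an element $g$ whose zeroth coordinate is $1$.

If $r^+$ is the successor of $r$, then $g-1$ is invertible on $T_{r^+}$. Stability gives $S_{r^+}\subseteq J$. Continuing around the cycle, we get $J=S$. Lemma 3.1 now applies. ∎

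### Proof of Theorem C(2)

Let $B$ be a simple brace of order $p^aq^b$. Put $G=(B,\circ)$, $P=B_p$, $Q=B_q$ and $d=q-1$. As $B$ is simple and not trivial, $\ker\lambda=0$ and $P=[P,G]$.

**Step 1: the module $P$.** Let $U$ be a nontrivial composition factor of $P$. A minimal normal subgroup of $\bar G=G/C_G(U)$ is an elementary abelian $q$-group that fixes no nonzero vector. So $p^{\dim U}\equiv1\pmod q$, and $d$ divides $\dim U$.

Since $a<2d$ and $P=[P,G]$, there is exactly one nontrivial composition factor. It has dimension $d$, and it is a quotient $U=P/W$.

An element $z\ne1$ of the minimal normal subgroup acts irreducibly on $U$. Its centralizer in $\mathrm{GL}(U)$ is therefore cyclic of order $p^d-1$, and the minimal normal subgroup is $\langle z\rangle$. Hence $|\bar G|$ divides $(q-1)(p^d-1)$, which is prime to $p$. So $(P,\circ)$ acts trivially on $U$, and $\bar G$ is the image of $Q$.

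By coprime action, $P=V\oplus W$, where $V=[P,Q]$ and $W$ is the set of $Q$-fixed points.

**Step 2: $Q$ acts on $P$ by brace automorphisms.** The group $G$ acts affinely on $B/Q\cong P$, by $x+Q\mapsto g\circ x+Q$. The normal subgroup $C_G(U)$ acts trivially on all composition factors of $P$, so its affine image is a $p$-group. This image equals the image of the Sylow subgroup $P$, which consists of the maps $x\mapsto y\circ x$ with $y\in P$.

For $h\in Q$, the map $\lambda_h$ therefore normalizes this group of maps. It also fixes $0$, so it is an automorphism of $(P,\circ)$.

**Step 3: $W$ acts trivially on $P$, and $P$ acts trivially on $W$.** The natural map $(P,\circ)\to U$ is a homomorphism with kernel $W$. For $w\in W$, the map $\lambda_w|_P$ commutes with the action of $Q$. Hence $(\lambda_w-1)V\subseteq V\cap W=0$.

The common fixed points in $P$ of the maps $\lambda_w$, for $w\in W$, form a submodule for both $P$ and $Q$, and hence for $G$. It contains $V$, so the quotient of $P$ by it has only trivial composition factors. As $P=[P,G]$, this submodule is all of $P$.

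Next, let $x\in P$, $h\in Q$ and $w\in W$. Applying the brace automorphism $\lambda_h$ to $\lambda_x(w)\in W$ gives $\lambda_{\lambda_h(x)}(w)=\lambda_x(w)$. So the elements $\lambda_h(x)\circ x^{-1}$ act trivially on $W$. Together with $W$ they generate $(P,\circ)$, because $U=[U,Q]$.

**Step 4: $(P,\circ)$ is nonabelian.** By Step 3, $W$ is central in $(P,\circ)$, and $x*y=\lambda_x(y)-y$ induces a $Q$-invariant biadditive map $U\times U\to W$. Its values generate $W$, since together with $V$ they generate $[P,G]=P$. Thus $W$ is elementary abelian of dimension $a-d$.

Composing this map with the linear forms on $W$ gives a space of $z$-invariant bilinear forms on $U$, of dimension $a-d>d/2$.

Fix $0\ne v\in U$. A symmetric $z$-invariant form $\gamma$ is determined by the values $c_i=\gamma(v,z^iv)$ for $i\in\mathbb Z/q$. These satisfy $c_i=c_{-i}$ and $\sum_ic_i=0$. So the symmetric invariant forms span a space of dimension at most $d/2$. Hence $x*y\ne y*x$ for some $x,y\in P$, and then $x\circ y\ne y\circ x$.

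**Step 5: the bound on $b$.** Since $\ker\lambda=0$, the group $W$ acts faithfully on $Q$. By coprime action, it acts faithfully on $Q/qQ$.

The derived subgroup of $(P,\circ)$ is a nontrivial subgroup of $W$. It therefore acts nontrivially on some irreducible $(P,\circ)$-summand $L$ of $\overline{\mathbb F}_q\otimes Q/qQ$. The central subgroup $W$ acts on $L$ through a character $\psi$.

Then $(x,y)\mapsto\psi([x,y])$ is a nontrivial $Q$-invariant pairing on $U$. It is nondegenerate, because $Q$ acts irreducibly on $U$. Consequently the operators on $L$ given by $p^d$ coset representatives of $W$ are eigenvectors, with distinct characters, for conjugation by $P$. So they are linearly independent, and $(\dim L)^2\ge p^d$. Therefore $b\ge\dim L\ge p^{d/2}$. ∎
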